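\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\1}{{\bf 1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bI}{\mathbf{I}}

\begin{document}

\title{Fast rates without margin conditions for\\ multiclass confidence sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fast rates for confidence sets with controlled expected size have so far relied on margin conditions. We show that a small slack in the size replaces these conditions. Suppose that a procedure may use expected size $(1+\eta)\beta$ to compete with the best confidence set of expected size $\beta$ in a class of VC dimension $d$. With $n$ observations and $K$ labels, the minimax excess risk over all distributions is then of order
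$\frac{d}{\eta n}\log(2+\min\{K/\beta,\eta^2n/d\})$,
for $\sqrt{d/n}\le\eta\le1$ and $2\le\beta\le K/4$. When $K$ is unrestricted we also find the exact asymptotic constant, both for VC classes and for aggregation. The phenomenon does not depend on uniform convergence. If a class of classifiers can be learned from noise-free data with lists of $\ell$ labels, then it can be learned under arbitrary noise with lists of $\ell+1$ labels from $O(\varepsilon^{-1}\log\varepsilon^{-1})$ observations, and the logarithm cannot be removed. Hence the sample complexity $\varepsilon^{-2}$ of agnostic list learning is necessary for at most one list size per class.
\end{abstract}

\section{Introduction}

When a classification problem has many labels, several of them are often plausible for the same input, and it is natural to report a set of labels. Denis and Hebiri~\cite{DH17} proposed to look for the confidence set $\Gamma$ that minimizes $\PP(Y\notin\Gamma(X))$ for a prescribed expected size $\E|\Gamma(X)|=\beta$. With $n$ labeled and $N$ unlabeled observations, their bound on the excess risk has order
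\[
K\Big(\frac{\text{complexity}}{n}\Big)^{\alpha/(\alpha+s)}+\frac{K}{\sqrt N}.
\]
Here $K$ is the number of labels, $\alpha$ is the exponent in a Tsybakov margin condition, and $s$ depends on a convex loss. They asked for the minimax rates and for the correct dependence on $K$.

A margin condition says that few labels have a conditional probability close to the optimal threshold. This is hard to justify when many labels resemble each other, which is the situation that calls for confidence sets in the first place. Without such a condition one expects the slow rate $n^{-1/2}$.

In this paper we show that the slow rate comes from matching the size of the oracle exactly. We allow the procedure the size $(1+\eta)\beta$, or equivalently we keep its size fixed and compare it with a slightly smaller oracle. The rate then becomes $1/n$, up to a logarithm, for every distribution. The model may be misspecified and no unlabeled sample is needed. There are three main results.

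First, we determine the minimax excess risk over classes of VC dimension $d$, up to absolute constants, jointly in $n,d,K,\beta$ and $\eta$ (Theorems~\ref{th:upper} and~\ref{th:minimax}). The transition from slow to fast rates takes place at $\eta=\sqrt{d/n}$. Beyond it, the dependence on the number of labels is logarithmic until it saturates. The optimal procedure averages empirical risk minimizers over half-samples and then inflates the average.

Second, we convert any leave-one-out rule for noise-free data into a procedure with a fast rate under arbitrary noise (Theorem~\ref{th:reduction}). This covers classes on which empirical risk minimization fails. In particular, one extra label reduces the sample complexity of agnostic list learning from $\varepsilon^{-2}$ to $\varepsilon^{-1}\log\varepsilon^{-1}$, which is optimal (Theorem~\ref{th:list}).

Third, we identify the exact price of the slack (Theorem~\ref{th:exact}). Let $\lambda>0$ solve
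\begin{equation}\label{eq:lambda}
\frac{e^\lambda-1}{\lambda}=1+\eta .
\end{equation}
With $K$ unrestricted, the minimax excess risk is asymptotic to $\log M/(\lambda n)$ for the aggregation of $M$ confidence sets, and to $d\log(n/d)/(\lambda n)$ for VC classes.

\bigskip
\noindent{\it Related works:}
Chzhen, Denis and Hebiri~\cite{CDH21} gave a minimax analysis of confidence sets under smoothness and margin conditions, with $K$ fixed. Their $n^{-1/2}$ barrier for supervised methods concerns criteria that charge for exceeding the size $\beta$, so it does not apply here. Fast rates without margin conditions were obtained for binary classification with a cheap reject option by Bousquet and Zhivotovskiy~\cite{BZ21}, and in online prediction by Neu and Zhivotovskiy~\cite{NZ20}. Those works modify the loss, whereas we relax the size constraint. Moran et al.~\cite{MSTY23} showed that longer lists can give negative regret in online classification.

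Charikar and Pabbaraju~\cite{CP23} proved that learning with lists of size $\ell$ is possible exactly when the $\ell$-DS dimension $d_\ell$ is finite. Building on~\cite{HMMS26}, Pabbaraju~\cite{Pab26} showed that the agnostic sample complexity is, in the worst case and up to logarithms, $d_\ell/\varepsilon+(\ell d_\ell^{\rm Nat}+\log(1/\delta))/\varepsilon^2$, where $d_\ell^{\rm Nat}$ is the $\ell$-Natarajan dimension. He noted that the ability of lists to hedge makes the lower bound delicate. Li et al.~\cite{LHJG26} obtained rates that improve when the oracle risk is small. An intermediate step of Cohen et al.~\cite{CEH25} covers the correct predictions of a classifier at a fast rate, but with lists whose size grows with $n$. We show that a single extra label is enough to match its risk at a fast rate.

Several of our tools come from earlier work. The half-sample argument on an arbitrary set of coordinates is adapted from Lemma~2.1 of Mathiasen, Qian and Zhivotovskiy~\cite{MQZ26}; see~\cite{HS26} for a related analysis of bagging. We combine it with offset Rademacher averages~\cite{LRS15}. We also use the potential of the aggregating algorithm~\cite{Vov90}, progressive mixtures~\cite{Cat04}, the reverse martingale argument of~\cite{ACSZ23}, and a second fit in the spirit of Audibert's star algorithm~\cite{Aud07}. Running a noise-free learner on many subsamples or relabelings appears in~\cite{HKLM22,CEH25}.

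\bigskip
\noindent{\it Notation:}
We write $[K]=\{1,\dots,K\}$. The pair $Z=(X,Y)$ has an arbitrary distribution $\PP$ on $\mathcal X\times[K]$. We observe independent copies $Z_1,\dots,Z_n$. Throughout, $m=n+1$ and $Z_m$ is a further copy. A confidence set is a map $\Gamma:\mathcal X\to2^{[K]}$. We put $\Gamma(x,k)=\1_{\{k\in\Gamma(x)\}}$ and say that $\Gamma$ covers $z$ if $\Gamma(z)=1$. The VC dimension of a class $\cG$ of confidence sets is that of these indicator functions. Suprema and selections over $\cG$ are assumed measurable, as is the case for countable classes. The letter $C$ denotes absolute constants.

\bigskip
\noindent{\it Organization of the paper:}
Section~\ref{sec:setup} defines the problem and shows on finite classes why the slack helps. Section~\ref{sec:erm} treats VC classes. Section~\ref{sec:red} gives the reduction to noise-free data and its consequences for list learning. Section~\ref{sec:agg} deals with aggregation and exact constants, and Section~\ref{sec:concl} concludes. All proofs are in the Appendix.

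\section{Confidence sets with a slack in size}\label{sec:setup}

\subsection{Notation and definition}

We make no continuity assumption, so we allow randomization. A randomized confidence set is a function $q:\mathcal X\times[K]\to[0,1]$, where $q(x,k)$ is the probability of reporting $k$ at $x$. Its size at $x$, its risk and its expected size are
\[
|q(x)|=\sum_{k=1}^Kq(x,k),\qquad \cR(q)=\E[1-q(X,Y)],\qquad \cI(q)=\E|q(X)|.
\]
One uniform variable $U$ on $[0,1)$ suffices to realize $q$. Put $Q_k(x)=\sum_{j\le k}q(x,j)$ and
\begin{equation}\label{eq:round}
\Gamma^q_U(x)=\big\{k:\ [Q_{k-1}(x),Q_k(x))\cap(U+\mathbb Z)\ne\emptyset\big\}.
\end{equation}
Then $k\in\Gamma_U^q(x)$ with probability $q(x,k)$, and $|\Gamma_U^q(x)|\le\lceil|q(x)|\rceil$ always.

For a data-driven $\hat q$, we denote by $\bR(\hat q)$ and $\bI(\hat q)$ the expectations of $\cR(\hat q)$ and $\cI(\hat q)$ over the sample.

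\begin{definition}
The oracle risk of $\cG$ at level $\beta>0$ is
\[
\cR^*_\beta(\cG)=\inf\{\cR(\Gamma):\ \Gamma\in\cG,\ \cI(\Gamma)\le\beta\},
\]
with $\inf\emptyset=1$. A procedure $\hat q$ is $\beta'$-valid if $\bI(\hat q)\le\beta'$ for every $\PP$. The minimax excess risk with slack $\eta\ge0$ is
\[
\cE_n(\cG,\beta,\eta)=\inf_{\hat q\ (1+\eta)\beta\text{-valid}}\ \sup_{\PP}\ \big\{\bR(\hat q)-\cR^*_\beta(\cG)\big\}.
\]
\end{definition}

The law of $X$ is unknown, so the procedure is not told which members of $\cG$ satisfy the size constraint. If $\cG$ contains the Oracle $\beta$-set of~\cite{DH17}, then $\cR^*_\beta(\cG)$ is the risk of that set.

\subsection{Properties of the slack}

For $\eta>0$ let $\lambda$ be given by~\eqref{eq:lambda}. One has $\eta\le\lambda\le2\eta$ when $\eta\le1$. Define
\[
\psi(p)=\frac1\lambda\log\big(1+(e^\lambda-1)p\big),\qquad p\in[0,1].
\]
This function increases from $\psi(0)=0$ to $\psi(1)=1$ and is $(1+\eta)$-Lipschitz. In particular $\psi(p)\le(1+\eta)p$.

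\begin{proposition}\label{prop:finite}
Let $\Gamma_1,\dots,\Gamma_M$ be confidence sets. Let $w_t(j)$ be probability weights proportional to $\exp(\lambda\sum_{i\le t}\Gamma_j(Z_i))$, and put
\[
\hat q(z)=\frac1{n+1}\sum_{t=0}^n\psi\Big(\sum_{j=1}^Mw_t(j)\Gamma_j(z)\Big).
\]
Then $\cI(\hat q)\le(1+\eta)\max_j\cI(\Gamma_j)$ and $\displaystyle\bR(\hat q)\le\min_j\cR(\Gamma_j)+\frac{\log M}{\lambda(n+1)}$.
\end{proposition}

The usual analysis of exponential weights loses the difference $\psi(p)-p$ at each step, which forces $\lambda$ to be of order $n^{-1/2}$. A confidence set can report the label with probability $\psi(p)$ itself. The difference is then paid in size and no longer in risk.

\section{Empirical risk minimization}\label{sec:erm}

Two difficulties arise for a general class. Its members have unknown expected sizes, and $|\Gamma(X)|$ may be as large as $K$. Moreover, discretizing the class would cost a factor $\log n$ even when $K$ is small. The following procedure handles both.

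\subsection{Data-driven procedure}

Let $\eta\in(0,1]$ and $\zeta=\eta/8$. To predict at $x$, set $X_m=x$. For $T\subset[m]$ put $T^c=[m]\setminus T$. Let $\kappa_T(\Gamma)$ be the smallest number of indices that must be deleted from $T^c$ for the remaining sizes $|\Gamma(X_i)|$ to sum to at most $(1+\zeta)\beta(|T^c|+1)$. Define
\[
\hat\Gamma_T\in\operatorname*{argmin}_{\Gamma\in\cG}\Big\{\sum_{i\in T}\1_{\{Y_i\notin\Gamma(X_i)\}}+2\kappa_T(\Gamma)\Big\},
\]
with ties broken by a fixed well-ordering of $\cG$. Delete from $T^c$ the $\kappa_T(\hat\Gamma_T)$ indices with the largest $|\hat\Gamma_T(X_i)|$, breaking ties uniformly at random. The other indices of $T^c$ are called retained.

\begin{definition}\label{def:bag}
Let $T$ be a uniform random subset of $[n]$. Let $v(x,k)$ be the probability, given the data, that $m$ is retained and $k\in\hat\Gamma_T(x)$. The inflated bagged set is
\[
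\hat q(x,k)=\min\Big\{1,\ (1+\zeta)\,v(x,k)+\frac{\zeta\beta}K\Big\}.
\]
\end{definition}

As in~\cite{DH17}, the risk is fitted on labeled points and the size is controlled on points whose labels are not used. The query is one of the latter, as in conformal prediction~\cite{VGS05}. For this reason the size guarantee has no remainder term.

\subsection{Rates of convergence}

\begin{theorem}\label{th:upper}
Let $\cG$ have VC dimension at most $d$, with $d\ge1$. Let $\beta>0$ and $8/(n+1)\le\eta\le1$. The inflated bagged set is $(1+\eta)\beta$-valid, and for every distribution
\[
\bR(\hat q)-\cR^*_\beta(\cG)\le C\,\frac d{\eta n}\,\log\Big(2+\min\Big\{\frac K\beta,\frac{\eta^2n}d\Big\}\Big).
\]
\end{theorem}

The procedure does not use $d$. The next result shows that every term in the bound is needed.

\begin{theorem}\label{th:minimax}
Let $n\ge d\ge1$, $2\le\beta\le K/4$ and $\eta\in[0,1]$. Put $\bar\eta=\max\{\eta,\sqrt{d/n}\}$. Then, up to absolute constants,
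\[
\sup_{\cG}\cE_n(\cG,\beta,\eta)\ \asymp\ \frac d{\bar\eta n}\,\log\Big(2+\min\Big\{\frac K\beta,\frac{\bar\eta^2n}d\Big\}\Big),
\]
where the supremum is over all feature spaces and all classes of VC dimension at most $d$. The lower bound holds even if the law of $X$ is known.
\end{theorem}

A slack below $\sqrt{d/n}$ thus leaves the slow rate $\sqrt{d/n}$ unchanged. A fixed slack gives $d\log(K/\beta)/n$ for moderate $K$, and $d\log(2+n/d)/n$ however large $K$ is. Unlabeled data cannot improve these orders.

\section{From noise-free data to arbitrary noise}\label{sec:red}

With many labels, a class can be easy to learn although its VC dimension is very large. We now replace the VC dimension by a guarantee for noise-free data.

\subsection{Description of the procedure}

A labeled sample is called realizable if one member of $\cG$ covers all its points. We make the following assumption.
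{\it
\begin{itemize}
\item[{\bf (A)}] There is a rule that maps each realizable sample $A$, regardless of its order, to a randomized confidence set $B_A$ with $\sup_x|B_A(x)|\le\ell$, such that for every realizable $A=(z_i)_i$,
\[
\sum_i\big(1-B_{A\setminus i}(z_i)\big)\le d .
\]
\end{itemize}
}
We identify sets of indices with subsamples. Let $\mu_t$ be the probability measure on the realizable sets $A\subset[t]$, including the empty set, with $\mu_t(A)$ proportional to $(e^\lambda-1)^{|A|}$. Define
\begin{equation}\label{eq:gibbs}
q_t(z)=\psi\Big(\sum_A\mu_t(A)B_A(z)\Big),\qquad\hat q=\frac1{n+1}\sum_{t=0}^nq_t .
\end{equation}

\subsection{Rates of convergence and list learning}

\begin{theorem}\label{th:reduction}
Assume (A). Let $\eta>0$, $d_\lambda=d/(1-e^{-\lambda})$ and $n+1\ge d_\lambda>0$. The procedure~\eqref{eq:gibbs} satisfies $|\hat q(x)|\le(1+\eta)\ell$ for all $x$, and for every distribution
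\[
\bR(\hat q)-\inf_{\Gamma\in\cG}\cR(\Gamma)\le\frac{d_\lambda}{n+1}\log\frac{e(n+1)}{d_\lambda}.
\]
\end{theorem}

Let now $\cH$ be a class of classifiers $h:\mathcal X\to[K]$, viewed as confidence sets of size one. Its $\ell$-DS dimension $d_\ell(\cH)$ is the largest $r$ with the following property. There are points $x_1,\dots,x_r$ and a nonempty finite set $F$ of restrictions of $\cH$ to these points such that, for each $f\in F$ and each $i$, at least $\ell$ members of $F$ differ from $f$ at $x_i$ and nowhere else.

We use one known result. The one-inclusion list predictor outputs at most $\ell$ labels and makes at most $d_\ell(\cH)$ leave-one-out errors on any realizable sample (\cite[Theorem~1 and Section~2.2]{Pab26}, building on \cite{CP23,HMMS26}). In other words, (A) holds with $d=d_\ell(\cH)$.

An $L$-list learner is a possibly randomized algorithm whose output is a confidence set $\hat\Gamma$ with $|\hat\Gamma(x)|\le L$ for all $x$. Its excess risk is $\cR(\hat\Gamma)-\inf_{h\in\cH}\cR(h)$.

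\begin{theorem}\label{th:list}
Let $L>\ell\ge1$ and $d\ge1$ be integers. Let $\eta=L/\ell-1$, and let $\lambda$ be given by~\eqref{eq:lambda}.
\begin{itemize}
\item[$i)$] If $d_\ell(\cH)\le d$, there is an $L$-list learner whose expected excess risk satisfies the bound of Theorem~\ref{th:reduction}.
\item[$ii)$] If $d_\ell(\cH)\le d$ and $\varepsilon,\delta\in(0,1)$, there is an $L$-list learner that uses at most
\[
C\,\frac{L}{L-\ell}\cdot\frac{d\log(2/\varepsilon)+\log(2/\delta)}{\varepsilon}
\]
observations and, for every distribution, has excess risk at most $\varepsilon$ with probability at least $1-\delta$.
\item[$iii)$] Fix $\ell$ and $L$, and let $n/d\to\infty$. There are classes with $d_\ell(\cH)\le d$ on which every $L$-list learner has worst-case expected excess risk at least $(1-o(1))\,d\log(n/d)/(\lambda n)$.
\end{itemize}
\end{theorem}

Since $1/(1-e^{-\lambda})\le(1+\lambda)/\lambda$, the leading constants in $i)$ and $iii)$ differ by a factor of at most $1+\lambda$. For $L=\ell+1$ both are $\ell/2+O(1)$. Part $iii)$ also shows that the order in $ii)$ is optimal when $L\le2\ell$ and $\delta=\varepsilon\to0$.

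\begin{remark}
The proofs of Theorem~\ref{th:reduction} and of parts $i)$ and $ii)$ apply unchanged to countably many labels. Let $\ell^*$ be the smallest $\ell$ with $d_\ell(\cH)<\infty$. Lists shorter than $\ell^*$ cannot learn $\cH$~\cite{CP23}. Lists of size $\ell^*$ learn it from about $\varepsilon^{-2}$ observations~\cite{Pab26}. Theorem~\ref{th:list} shows that all longer lists need only $O(\varepsilon^{-1}\log\varepsilon^{-1})$. For example, for every learnable multiclass class, two labels match the best classifier at the rate $\log n/n$ under arbitrary noise.
\end{remark}

\section{Application to confidence sets aggregation}\label{sec:agg}

\subsection{Aggregation of scores}

Let $f^1,\dots,f^M:\mathcal X\to\mathbb R^K$ be fixed score functions, for instance trained on another sample. Let $\cG_{\rm sel}$ consist of the sets $\{k:f^j_k(x)\ge t\}$ with $j\in[M]$ and $t\in\mathbb R$. Let $\cG_{\rm conv}$ consist of the level sets of all convex combinations of the scores.

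\begin{proposition}\label{prop:scores}
Let $8/(n+1)\le\eta\le1$. For every distribution, the inflated bagged sets built on these two classes are $(1+\eta)\beta$-valid and satisfy, respectively,
\[
\bR(\hat q)\le\cR^*_\beta(\cG_{\rm sel})+\frac{62+26\log M}{\eta(n+1)},\qquad
\bR(\hat q)\le\cR^*_\beta(\cG_{\rm conv})+\frac{CM}{\eta n}\log\Big(2+\min\Big\{\frac K\beta,\frac{\eta^2n}M\Big\}\Big).
\]
\end{proposition}

For convex aggregation, the estimation error in~\cite{DH17} is of order $K(M\log n/n)^{\alpha/(\alpha+s)}+K/\sqrt N$, and the approximation error is a power of a surrogate excess risk. Here the oracle risk itself appears with constant one, and the scores need not be bounded.

\subsection{Exact constants}

Let $\beta$ be a positive integer. Call a class $\beta$-bounded if $|\Gamma(x)|\le\beta$ for all its members and all $x$. The top-$\beta$ sets of any family of scores form such a class.

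\begin{theorem}\label{th:exact}
Fix $\beta$ and $\eta>0$, and let $\lambda$ be given by~\eqref{eq:lambda}. With suprema taken over all $\mathcal X$, all $K$ and all $\beta$-bounded classes,
\begin{align*}
\sup_{|\cG|\le M}\cE_n(\cG,\beta,\eta)&=(1+o(1))\frac{\log M}{\lambda n}&&\text{as }M\to\infty\text{ and }\frac{\log M}{n}\to0,\\
\sup_{{\rm VC}(\cG)\le d}\cE_n(\cG,\beta,\eta)&=(1+o(1))\frac{d\log(n/d)}{\lambda n}&&\text{as }\frac nd\to\infty .
\end{align*}
\end{theorem}

In particular, the closed-form aggregate of Proposition~\ref{prop:finite} is asymptotically minimax, constant included, for every $\eta>0$.

\section{Conclusion}\label{sec:concl}

A multiplicative slack in size plays the role of a margin parameter. Unlike a margin condition, it is chosen by the user and is available for every distribution. It gives rates of order $1/n$ up to a necessary logarithm, with at most a logarithmic dependence on the number of labels.

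Some questions remain open. The procedures for general classes are not computationally efficient, and we do not know whether a convex surrogate can attain the same rates. Theorem~\ref{th:upper} controls risk and size on average over the sample only. The lower bound of Theorem~\ref{th:minimax} does not cover $\beta<2$ or $\beta>K/4$, and the constant in Theorem~\ref{th:list} is determined only up to the factor $1+\lambda$.

\section{Appendix}

We write $A_\Gamma=\{i\in[m]:Y_i\in\Gamma(X_i)\}$. The variables $\epsilon_i$ are independent uniform signs.

\subsection{Technical Lemmas}

\begin{lm}\label{lm:trim}
Let $s_1,\dots,s_N$ be i.i.d.\ and nonnegative, with mean at most $\beta$, and let $\zeta\in(0,1]$. Let $\kappa$ be the smallest number of them that must be deleted for the rest to sum to at most $(1+\zeta)\beta(N+1)$. Then $\E\kappa\le1+1/\zeta$.
\end{lm}

\begin{proof}
Write $s_i=\chi(U_i)$, where the $U_i$ are independent and uniform, and $\chi$ is nonincreasing, zero on $[1,\infty)$, with $\int_0^1\chi\le\beta$. Let $U_{(j)}$ be the order statistics, with $U_{(0)}=0$. Put $a=(1+\zeta)(N+1)$ and $\Delta=\max_{0\le j\le N}(j-aU_{(j)})$. For $j>\lceil\Delta\rceil$ we have $U_{(j)}\ge(j-\lceil\Delta\rceil)/a$. Hence
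\[
\sum_{j>\lceil\Delta\rceil}\chi(U_{(j)})\le\sum_{l\ge1}\chi(l/a)\le a\beta ,
\]
and so $\kappa\le\Delta+1$.

Let $G_j$ be the partial sums of independent standard exponential variables. We may take $U_{(j)}=G_j/G_{N+1}$, and these ratios are independent of $G_{N+1}$. Thus $(N+1)U_{(j)}$ is the conditional expectation of $G_j$ given the ratios. By Jensen's inequality, $\E\Delta\le\E\sup_{j\ge0}(j-(1+\zeta)G_j)$. Since $e^\zeta\le1+\zeta(1+\zeta)$, the process $\exp(\zeta(j-(1+\zeta)G_j))$ is a supermartingale. The supremum therefore exceeds $s$ with probability at most $e^{-\zeta s}$, and $\E\Delta\le1/\zeta$.
\end{proof}

\begin{lm}\label{lm:offset}
Let $\cA$ be a family of subsets of a set of $N$ points. Let $\gamma\in(0,1]$ and
$\mathfrak R=\E\max_{A\in\cA}\big(\sum_{i\in A}(\epsilon_i-\gamma)\big)_+$.
\begin{itemize}
\item[$i)$] If $\cA$ is a union of $M$ chains, then $\mathfrak R\le(1+\log M)/(2\gamma)$.
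\item[$ii)$] If $\cA$ has VC dimension at most $d$, with $d\ge1$, then $\mathfrak R\le C(d/\gamma)\log(2+\gamma^2N/d)$.
\end{itemize}
\end{lm}

\begin{proof}
$i)$ We have $\E e^{2\gamma(\epsilon_i-\gamma)}\le1$, so $\exp(2\gamma\sum_{i\in A}(\epsilon_i-\gamma))$ is a supermartingale along each chain. The maximum exceeds $s$ with probability at most $\min\{1,Me^{-2\gamma s}\}$. Integrate over $s>0$.

$ii)$ Put $r=d/\gamma^2$ and $\Lambda=\log(2+N/r)$. For $j\ge0$, let $\cA_j\subset\cA$ be a maximal subfamily with pairwise Hamming distances greater than $r2^{-j}$. Haussler's packing bound~\cite{Hau95} states that $|\cA_j|\le e(d+1)(2e\max\{1,2^jN/r\})^d$. Hence $\log(2|\cA_j|)\le Cd(\Lambda+j)$. Each $A$ is within $r2^{-j}$ of some $A_j\in\cA_j$, and $A_j=A$ for large $j$. Therefore
\[
\sum_{i\in A}(\epsilon_i-\gamma)\le\sum_{i\in A_0}(\epsilon_i-\gamma)+\gamma r+\sum_{j\ge1}\big|\langle\epsilon,\1_{A_j}-\1_{A_{j-1}}\rangle\big| .
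\]
Apply $i)$ to the first term with $M=|\cA_0|$. The $j$th increment has at most $3r2^{-j}$ nonzero entries and takes at most $|\cA_j||\cA_{j-1}|$ values. The sub-Gaussian maximal inequality gives
\[
\mathfrak R\le\frac{Cd\Lambda}\gamma+\gamma r+C\sum_{j\ge1}\sqrt{r2^{-j}d(\Lambda+j)}\le\frac{Cd\Lambda}{\gamma}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:finite}}

The size bound follows from $\psi(p)\le(1+\eta)p$. Let $S_t=\sum_j\exp(\lambda\sum_{i\le t}\Gamma_j(Z_i))$. Since $\Gamma_j(Z_{t+1})\in\{0,1\}$,
\begin{equation}\label{eq:tele}
\psi\Big(\sum_jw_t(j)\Gamma_j(Z_{t+1})\Big)=\frac1\lambda\log\frac{S_{t+1}}{S_t}.
\end{equation}
The sum over $0\le t\le n$ equals $\lambda^{-1}\log(S_m/M)$, which is at least $|A_{\Gamma_j}|-\lambda^{-1}\log M$ for each $j$. Its expectation is $m(1-\bR(\hat q))$, because $Z_{t+1}$ is independent of $w_t$. \qed

\subsection{Proof of Theorem~\ref{th:upper} and Proposition~\ref{prop:scores}}

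Fix $Z_1,\dots,Z_m$. Let $T$ be a uniform random subset of $[m]$. We write $\PP_T$ and $\E_T$ for probability and expectation over $T$ and the tie-breaking. Put
\[
v_i(k)=2\,\PP_T\big(i\in T^c\text{ is retained and }k\in\hat\Gamma_T(X_i)\big),\qquad
q_i(k)=\min\{1,(1+\zeta)v_i(k)+\zeta\beta/K\}.
\]
Then $q_i$ is the output at $X_i$ of the procedure trained on the other $n$ observations. By exchangeability,
\[
m\,\bI(\hat q)=\E\sum_{i,k}q_i(k),\qquad m\,\bR(\hat q)=\E\sum_i(1-q_i(Y_i)).
\]

\noindent{\it Size.} By the definition of the retained indices,
\[
\sum_{i,k}v_i(k)\le2(1+\zeta)\beta\,\E_T(|T^c|+1)=(1+\zeta)\beta(m+2).
\]
Since $2/m\le\eta/4$, we get $\bI(\hat q)\le\beta[(1+\eta/8)^2(1+\eta/4)+\eta/8]\le(1+\eta)\beta$.

\medskip
\noindent{\it Risk.} Let $D=\{i:q_i(Y_i)<1\}$. This set depends on the sample but not on $T$. The truncation is inactive on $D$, so
\[
\sum_{i=1}^m(1-q_i(Y_i))=|D|-(1+\zeta)\sum_{i\in D}v_i(Y_i)-\frac{\zeta\beta}K|D|.
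\]
Write $\hat A=A_{\hat\Gamma_T}$ and $\hat\kappa=\kappa_T(\hat\Gamma_T)$. We have
\[
|D|=2\E_T|D\cap T|\le2\E_T\big[|T\setminus\hat A|+|\hat A\cap D\cap T|\big],\qquad
\sum_{i\in D}v_i(Y_i)\ge2\E_T\big[|\hat A\cap D\cap T^c|-\hat\kappa\big].
\]
Let $\epsilon_i=1$ for $i\in T$ and $\epsilon_i=-1$ otherwise. Then
\[
2\,\1_{\{i\in T\}}-2(1+\zeta)\1_{\{i\notin T\}}=(2+\zeta)\Big(\epsilon_i-\frac\zeta{2+\zeta}\Big),\qquad\frac\zeta{2+\zeta}\ge\frac\eta{17}.
\]
Define $\mathfrak R(D)=\E_T\max_{\Gamma\in\cG}\big(\sum_{i\in A_\Gamma\cap D}(\epsilon_i-\eta/17)\big)_+$. The last three displays give
\[
\sum_{i=1}^m(1-q_i(Y_i))\le2\E_T\big[|T\setminus\hat A|+2\hat\kappa\big]+3\mathfrak R(D)-\frac{\eta\beta}{8K}|D|.
\]
Fix $\Gamma\in\cG$ with $\cI(\Gamma)\le\beta$; if there is none, there is nothing to prove. By the definition of $\hat\Gamma_T$, the bracket is at most $|T\setminus A_\Gamma|+2\kappa_T(\Gamma)$. By Lemma~\ref{lm:trim}, applied conditionally on $T$, the first term on the right has expectation at most $m\cR(\Gamma)+4(1+8/\eta)$. Hence
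\begin{equation}\label{eq:oracle}
m\big(\bR(\hat q)-\cR_\beta^*(\cG)\big)\le\frac{36}\eta+\E\max_{D\subset[m]}\Big\{3\mathfrak R(D)-\frac{\eta\beta}{8K}|D|\Big\}.
\end{equation}

Put $x=\eta^2|D|/d$ and $\rho=K/\beta$. By Lemma~\ref{lm:offset}$\,ii)$, the expression in braces is at most
\[
\frac d\eta\Big(C\log(2+x)-\frac{x}{8\rho}\Big).
\]
We bound this in two ways. First, $x\le2\eta^2n/d$. Second, $\log(2+x)\le\log(2+\rho)+\log(1+x/\rho)$, and $C\log(1+y)-y/8$ is bounded above on $y\ge0$. Taking the better of the two bounds proves Theorem~\ref{th:upper}.

The class $\cG_{\rm sel}$ is a union of $M$ chains, so~\eqref{eq:oracle} and Lemma~\ref{lm:offset}$\,i)$ give the first bound of Proposition~\ref{prop:scores}. The members of $\cG_{\rm conv}$ are the sets where a function from a linear space of dimension at most $M+1$ is nonnegative. Their VC dimension is at most $M+1$, and Theorem~\ref{th:upper} gives the second bound. \qed

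\subsection{Proof of Theorem~\ref{th:reduction}}

The size bound follows again from $\psi(p)\le(1+\eta)p$. Put $c=e^\lambda-1$. All sums over $A$ below are over realizable sets. Let
\[
S_t=\sum_{A\subset[t]}c^{|A|},\qquad
e_t=\frac1{S_t}\sum_{A\subset[t],\ t\in A}c^{|A|}\big(1-B_{A\setminus t}(Z_t)\big).
\]
Subsets of realizable sets are realizable. This has two consequences. First, $e_t\le\mu_t\{A:t\in A\}\le c/(1+c)=1-e^{-\lambda}$, so that $\xi_t=e_t/(1-e^{-\lambda})$ lies in $[0,1]$. Second,
\[
S_t(1-e_t)=S_{t-1}+\sum_{A\subset[t],\ t\in A}c^{|A|}B_{A\setminus t}(Z_t)
\le S_{t-1}\Big(1+c\sum_A\mu_{t-1}(A)B_A(Z_t)\Big)=S_{t-1}e^{\lambda q_{t-1}(Z_t)}.
\]
By convexity, $-\log(1-e_t)\le\lambda\xi_t$. Therefore $q_{t-1}(Z_t)\ge\lambda^{-1}\log(S_t/S_{t-1})-\xi_t$.

For $\Gamma\in\cG$, every subset of $A_\Gamma\cap[t]$ is realizable. Hence $S_t\ge(1+c)^{|A_\Gamma\cap[t]|}=e^{\lambda|A_\Gamma\cap[t]|}$. Since $S_0=1$, we obtain for each $r\le m$
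\begin{equation}\label{eq:path}
\sum_{t=1}^rq_{t-1}(Z_t)\ge\sum_{t=1}^r\Gamma(Z_t)-\sum_{t=1}^r\xi_t .
\end{equation}

Let $\mathcal F_t$ be generated by the multiset $\{Z_1,\dots,Z_t\}$ and by $Z_{t+1},\dots,Z_m$. Given $\mathcal F_t$, the order of the first $t$ observations is uniform. Assumption (A) gives
\[
\E[e_t\mid\mathcal F_t]=\frac1t\sum_A\mu_t(A)\sum_{i\in A}\big(1-B_{A\setminus i}(Z_i)\big)\le\frac dt .
\]
Consequently,
\begin{equation}\label{eq:xi}
\E[\xi_t\mid\mathcal F_t]\le\min\{1,d_\lambda/t\},\qquad
\Xi_r:=\sum_{t=1}^r\min\{1,d_\lambda/t\}\le d_\lambda\log\frac{er}{d_\lambda}\quad\text{for }r\ge d_\lambda .
\end{equation}
Taking expectations in~\eqref{eq:path} with $r=m$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{th:list}, parts $i)$ and $ii)$}

For $i)$, apply the rounding~\eqref{eq:round} to the procedure of Theorem~\ref{th:reduction}.

Part $ii)$ does not follow by Markov's inequality, because the excess risk can be negative. We use three independent samples of size $n$. In this proof we replace $\lambda$ by $\min\{1,\eta\}/3$, also in the definitions of $\psi$, $\mu_t$ and $d_\lambda$. Then $\psi(p)\le(1+\lambda)p$, $(1+\lambda)^2\ell\le L$, $d_\lambda\le2d/\lambda$ and $1/\lambda\le3L/(L-\ell)$. Put $\gamma=\lambda/40$, $u=\log(6/\delta)$ and $\rho=(2\Xi_n+2u/\gamma)/n$. Write $Pf=\int f\,d\PP$. Let $a(x,y)=\1_{\{h(x)=y\}}$, where $h\in\cH$ has risk within $\varepsilon/4$ of the infimum.

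\medskip
\noindent{\it Step 1: a first fit.} Compute $\bar q=n^{-1}\sum_{t<n}q_t$ on the first sample. The $\sigma$-fields $\mathcal F_t$ decrease, and $\xi_s$ is $\mathcal F_t$-measurable for $s>t$. Since $e^x\le1+2x$ on $[0,1]$, successive conditioning and~\eqref{eq:xi} give $\E\exp(\sum_{t\le n}\xi_t)\le e^{2\Xi_n}$. So $\sum_{t\le n}\xi_t\le2\Xi_n+u$ with probability at least $1-e^{-u}$.

Next, $e^x\le1+x+x^2$ for $|x|\le1$. Hence the exponential of
\[
\sum_{t\le r}\big[\gamma(q_{t-1}-a)(Z_t)-\gamma P(q_{t-1}-a)-\gamma^2P|q_{t-1}-a|\big]
\]
is a supermartingale in $r$. As $a$ takes values in $\{0,1\}$, the map $q\mapsto|q-a|$ is affine on $[0,1]$. So with probability at least $1-e^{-u}$,
\[
\sum_{t\le n}(q_{t-1}-a)(Z_t)\le nP(\bar q-a)+\gamma nP|\bar q-a|+u/\gamma.
\]
Together with~\eqref{eq:path}, this shows that with probability at least $1-2e^{-u}$,
\begin{equation}\label{eq:first}
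P(a-\bar q)\le\gamma P|a-\bar q|+\rho .
\end{equation}
Let $\Delta=P(a-\bar q)$ and $v=P[a(1-\bar q)]$. Then $P|a-\bar q|=2v-\Delta$, so~\eqref{eq:first} implies $\Delta\le2\gamma v+\rho$.

\medskip
\noindent{\it Step 2: a fit on the uncovered observations.} In the second sample, independently replace the label of each $Z_i$, with probability $\bar q(Z_i)$, by a dummy label that no classifier predicts and that $B$ never outputs. Assumption (A) still holds. Let $\bar q'$ be the result of Step~1 on this sample, and let $w=P[(1-\bar q)\bar q']$. Under the modified distribution, $a$ has mean $v$ and $\bar q'$ has mean $w$. By~\eqref{eq:first}, with conditional probability at least $1-2e^{-u}$ we have $v-w\le\gamma(v+w)+\rho$, and hence $w\ge v/2-\rho$. Put
\[
q=\bar q+\lambda(1-\bar q)\bar q' .
\]
Then $\bar q\le q\le1$, $|q(x)|\le L$ for all $x$, and $P(q-\bar q)=\lambda w$.

\medskip
\noindent{\it Step 3: rounding.} Condition on the first two samples. Draw $N=\lceil9u/\varepsilon\rceil$ independent roundings $\Gamma_1,\dots,\Gamma_N$ of $q$ by~\eqref{eq:round}. Each has at most $L$ labels at every point. Let $g_j=\Gamma_j-\bar q$. Output the set $\Gamma_{\hat\jmath}$ that maximizes the mean of $f_j=g_j-\gamma|g_j|$ on the third sample.

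Since $f_j^2\le4|g_j|$, we have $Pe^{\pm\gamma f_j/4}\le\exp(\pm\gamma Pf_j/4+\gamma^2P|g_j|/4)$. Let $u'=u+\log(2N)$. With probability at least $1-e^{-u}$, every empirical mean is within $\gamma P|g_j|+4u'/(\gamma n)$ of $Pf_j$. On this event,
\[
Pg_{\hat\jmath}\ge\max_jV_j-\frac{8u'}{\gamma n},\qquad\text{where }V_j=Pg_j-2\gamma P|g_j| .
\]
The $V_j$ are i.i.d., at most $1$, and have mean at least $-1$. Each is therefore at least $\E V_1-\varepsilon/4$ with probability at least $\varepsilon/9$. So their maximum is at least $\E V_1-\varepsilon/4$ with probability at least $1-e^{-u}$. At each point $z$, the mean of $|g_1|$ over the rounding is
\[
q(1-\bar q)+(1-q)\bar q\le2\bar q(1-\bar q)+(q-\bar q)\le2|a-\bar q|+(q-\bar q).
\]
Hence $\E V_1\ge\lambda w/2-4\gamma(2v-\Delta)$.

All these events hold together with probability at least $1-6e^{-u}=1-\delta$, and then
\begin{align*}
\cR(\Gamma_{\hat\jmath})-\cR(h)=\Delta-Pg_{\hat\jmath}
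&\le(1-4\gamma)\Delta+8\gamma v-\frac{\lambda w}2+\frac\varepsilon4+\frac{8u'}{\gamma n}\\
&\le\Big(10\gamma-\frac\lambda4\Big)v+2\rho+\frac\varepsilon4+\frac{8u'}{\gamma n}.
\end{align*}
The coefficient of $v$ is zero. By~\eqref{eq:xi}, we have $2\rho+8u'/(\gamma n)\le\varepsilon/2$ as soon as $n\ge C(d\log(2/\varepsilon)+\log(2/\delta))/(\lambda\varepsilon)$. \qed

\subsection{A family of hard distributions}

All our lower bounds use one construction. Fix integers $d\ge1$ and $J\ge2$, and reals $g\ge1$, $p>0$ and $\theta\in(0,1)$. The feature is a pair $(b,w)$ with independent coordinates. The block $b$ is uniform on $[d]$, and $w\in\{\lfloor g\rfloor,\lceil g\rceil\}$ has mean $g$. There are rare labels $(j,l)\in[J]\times[\lceil g\rceil]$.

For $\sigma\in[J]^d$, define $\PP_\sigma$ as follows. Given $(b,w)$, the label $(j,l)$ with $l\le w$ has probability $p$ if $j=\sigma_b$ and $\theta p$ otherwise. Rare labels with $l>w$ have probability zero. We require $J\lceil g\rceil p\le1/2$, and place the remaining mass in one of two ways.
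\begin{itemize}
\item[(a)] It is put on one label $0$. We set $\Gamma_\sigma(b,w)=\{0\}\cup\{(\sigma_b,l):l\le w\}$ and $\beta=g+1$.
\item[(b)] It is spread evenly over $\lceil1/(\theta p)\rceil$ further labels. We set $\Gamma_\sigma(b,w)=\{(\sigma_b,l):l\le w\}$ and $\beta=g$.
\end{itemize}
In both cases $\cI(\Gamma_\sigma)=\beta$, and the law of $X$ does not depend on $\sigma$. The class $\{\Gamma_\sigma\}$ has $J^d$ members. Its VC dimension is at most $d$, because two points of the same block cannot be shattered.

Draw $\sigma$ uniformly. Let $\pi_{b,j}$ be the posterior probability that $\sigma_b=j$ given the $n$ observations. For $\omega\in(0,1)$ put $\Omega=\E\sum_j(\pi_{b,j}-\omega)_+$. By symmetry this does not depend on $b$.

\begin{lm}\label{lm:bayes}
If $\bI(\hat q)\le(1+\eta)\beta$ under each $\PP_\sigma$, then the average over $\sigma$ of $\bR(\hat q)-\cR(\Gamma_\sigma)$ is at least
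\[
gp(1-\theta)(1-\omega-\Omega)-\eta\beta p\big(\theta+(1-\theta)\omega\big).
\]
\end{lm}

\begin{proof}
Put $\tau=p(\theta+(1-\theta)\omega)$. Let $\bar p_k(x)$ be the posterior mean of $\PP_\sigma(Y=k\mid X=x)$. The average coverage of $\hat q$ is
\[
\E\sum_k\hat q(X,k)\bar p_k(X)\le\tau(1+\eta)\beta+\E\sum_k(\bar p_k(X)-\tau)_+ .
\]
For $k=(j,l)$ with $l\le w$ we have $\bar p_k-\tau=p(1-\theta)(\pi_{b,j}-\omega)$. So the rare labels contribute $gp(1-\theta)\Omega$ to the last sum. In case (a), the label $0$ contributes $\PP(Y=0)-\tau$, and $\Gamma_\sigma$ has coverage $\PP(Y=0)+gp$. In case (b), the further labels contribute nothing, and $\Gamma_\sigma$ has coverage $gp$. In both cases the difference in coverage is at least $g(p-\tau)-\eta\beta\tau-gp(1-\theta)\Omega$, which is the stated bound.
\end{proof}

\begin{lm}\label{lm:sharp}
Fix $\eta>0$ and an integer $\beta\ge1$. Suppose that $J\to\infty$ and $dJ\log J/n\to0$. In case (b), $p$ and $\theta$ can be chosen so that every $\hat q$ as in Lemma~\ref{lm:bayes} has average excess risk at least $(1-o(1))\,d\log J/(\lambda n)$.
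\end{lm}

\begin{proof}
Fix $\omega,\nu\in(0,1)$. Put $\theta=e^{-\lambda}$ and $H=\lambda-1+\theta>0$. Choose $p$ so that $\mu:=ngp/d$ equals $(1-2\nu/3)\log J/H$. Then $Jgp\to0$. The total conditional mass $r$ of the further labels therefore tends to $1$.

Let $\mathbb Q$ be obtained from $\PP_\sigma$ by giving probability $\theta p$ to all rare labels in block $1$ and spreading the freed mass evenly over the further labels. It does not depend on $\sigma_1$. Under $\PP_\sigma$, the variable $\log(d\PP_\sigma/d\mathbb Q)$ equals $\lambda$ with probability $gp/d$, equals $-\log(1+gp(1-\theta)/r)$ with probability $r/d$, and is zero otherwise. The log-likelihood ratio of the sample thus has mean $\mu(H+o(1))$ and variance $O(\mu)$. By Chebyshev's inequality, the likelihood ratio is at most $J^{1-\nu/3}$ with probability $1-o(1)$.

The set $\mathcal L=\{j:\pi_{1,j}>\omega\}$ depends only on the sample and has at most $1/\omega$ elements. A change of measure gives
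\[
\Omega\le\PP(\sigma_1\in\mathcal L)\le o(1)+J^{1-\nu/3}\,\frac{\E_{\mathbb Q}|\mathcal L|}{J}\le o(1)+\frac{J^{-\nu/3}}{\omega}\to0 .
\]
By~\eqref{eq:lambda}, $1-(1+\eta)\theta=H/\lambda$. The bound of Lemma~\ref{lm:bayes} is therefore at least
\[
gp\big[1-(1+\eta)\theta-(1+\eta)\omega-o(1)\big]
=\Big(1-\frac{2\nu}3\Big)\frac{d\log J}{n}\Big[\frac1\lambda-\frac{(1+\eta)\omega}H-o(1)\Big].
\]
Letting $\omega$ and $\nu$ tend to zero slowly enough completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:minimax}}

\noindent{\it Upper bound.} If $\bar\eta(n+1)<8$, the claimed rate is bounded below by an absolute constant, and the empty set attains it. Otherwise apply Theorem~\ref{th:upper} with $\bar\eta$. If $\eta<\bar\eta$, also divide the output by $1+\bar\eta$. This makes it $\beta$-valid and increases its risk by at most $\bar\eta=d/(\bar\eta n)$.

\medskip
\noindent{\it Lower bound.} Since $\cE_n$ is nonincreasing in $\eta$, we may assume $\eta=\bar\eta$. Then $x=\eta^2n/d\ge1$. Use case (a) with
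\[
g=\beta-1,\quad J=\min\{\lfloor K/\beta\rfloor,\lfloor4\sqrt x\rfloor\}\ge4,\quad
\theta=\frac1{1+32\eta},\quad gp=\frac{c_0\log J}x,\quad\omega=\frac14,
\]
where $c_0\le1/64$ is an absolute constant chosen below. As $J\lceil g\rceil<J\beta\le K$, at most $K$ labels are used. Also $J\lceil g\rceil p\le2c_0J^2/x\le1/2$.

If $\sigma$ and $\sigma'$ differ in one block, then
\[
{\rm KL}(\PP_\sigma^{\otimes n},\PP_{\sigma'}^{\otimes n})=\frac{ngp}d(1-\theta)\log\frac1\theta\le1024\,c_0\log J .
\]
The same bound holds for the mutual information $I$ between $\sigma_1$ and the sample. This $I$ is the expected divergence of $(\pi_{1,j})_j$ from the uniform law. Since $1/J\le\omega$, Pinsker's inequality gives $\Omega\le\sqrt{I/2}$. At most three indices have $\pi_{1,j}>1/4$, and the data processing inequality for this set of indices gives $\Omega\le(I+\log2)/\log(J/3)$. Use the second bound when $J\ge3\cdot2^{16}$ and the first otherwise. For $c_0$ small enough we get $\Omega\le1/8$ for all $J$.

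Now $\beta\le2g$, $\eta\le1$ and $1-\theta=32\eta\theta$. By Lemma~\ref{lm:bayes}, the worst-case excess risk is at least
\[
gp\Big[(1-\theta)\Big(\frac58-\frac\eta2\Big)-2\eta\theta\Big]\ge2gp\,\eta\theta\ge\frac{2c_0}{33}\,\frac{d\log J}{\eta n}.
\]
Finally, $\log(2+\min\{K/\beta,x\})\le C\log J$. \qed

\subsection{Proof of Theorem~\ref{th:exact}}

\noindent{\it Lower bounds.} The class in Lemma~\ref{lm:sharp} is $\beta$-bounded. For VC classes, apply the lemma with $J=\lfloor(n/d)/\log^2(n/d)\rfloor$. For finite classes, take $J=\lfloor\min\{\log M,\sqrt{n/\log M}\}\rfloor$ and $d=\lfloor\log M/\log J\rfloor$. Then $J\to\infty$, $J^d\le M$, $d\log J\sim\log M$ and $dJ\log J/n\to0$.

\medskip
\noindent{\it Upper bounds.} Proposition~\ref{prop:finite} covers finite classes. For a VC class, let $\cT=\{A_\Gamma\cap[n]:\Gamma\in\cG\}$. For each $A\in\cT$, choose from the training sample a representative $\Gamma_A\in\cG$ with trace $A$. Let $w_t$ be the law on $\cT$ proportional to $e^{\lambda|A\cap[t]|}$. With $\gamma=(\log(n/d))^{-1/2}$ and $r=m-\lfloor\gamma m\rfloor$, put
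\[
p_t=\sum_{A\in\cT}w_t(A)\Gamma_A,\qquad\hat q=\frac1r\sum_{t=0}^{r-1}\psi(p_t).
\]
Then $|\hat q(x)|\le(1+\eta)\beta$ for all $x$.

Let $\cT'=\{A_\Gamma:\Gamma\in\cG\}$, and let $w'_t$ be the law on $\cT'$ proportional to $e^{\lambda|A\cap[t]|}$. For $i>t$ put
\[
p'_t(i)=w_t'\{A:i\in A\},\qquad e_t(i)=w'_t\{A:i\in A,\ A\setminus i\in\cT'\}.
\]
Suppose that $m\in A\in\cT'$ and $A\setminus m\notin\cT'$. Then the representative of $A\setminus m\in\cT$ must cover $Z_m$. The normalizing constant of $w_t$ is at most that of $w'_t$, so $p_t(Z_m)\ge p'_t(m)-e_t(m)$.

A family $\cA$ of VC dimension at most $d$ contains at most $d|\cA|$ pairs at Hamming distance one~\cite{HLW94}. Apply this to each group of traces with the same intersection with $[t]$. The law $w'_t$ is constant on such a group, so $\sum_{i>t}e_t(i)\le d$. By exchangeability of $(Z_i)_{i>t}$ and the Lipschitz property of $\psi$, for $t<r$,
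\[
\E\,\psi(p_t(Z_m))\ge\E\,\psi(p'_t(t+1))-\frac{(1+\eta)d}{\gamma m}.
\]
Telescoping as in~\eqref{eq:tele} gives $\sum_{t<r}\psi(p'_t(t+1))\ge|A_\Gamma\cap[r]|-\lambda^{-1}\log|\cT'|$ for each $\Gamma\in\cG$. By Sauer's lemma, $|\cT'|\le(em/d)^d$. Hence
\[
\bR(\hat q)-\cR(\Gamma)\le\frac{d\log(em/d)}{\lambda(1-\gamma)m}+\frac{(1+\eta)d}{\gamma m}=(1+o(1))\frac{d\log(n/d)}{\lambda n}.
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{th:list}, part $iii)$}

Take the distributions of Lemma~\ref{lm:sharp} with $\beta=\ell$ and $J=\lfloor(n/d)/\log^2(n/d)\rfloor$. We simulate the sets $\Gamma_\sigma$ by classifiers, by hiding labels across many locations; a device of this kind is used in~\cite{Pab26}.

Let $\mathcal X=[d]\times[N]$. Let $\cH$ consist of all $h$ for which there is a $\sigma$ with $h(b,i)\in\{\sigma_b\}\times[\ell]$ for all $(b,i)$. The value of $h$ at one point leaves only $\ell$ possible values at any other point of the same block. Hence $d_\ell(\cH)\le d$.

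Given $\sigma$, draw a labeling $f$ of $\mathcal X$ with independent values $f(b,i)\sim\PP_\sigma(\,\cdot\mid b)$. Let $X$ be uniform and $Y=f(X)$. Some $h\in\cH$ agrees with $f$ wherever $f(b,i)\in\{\sigma_b\}\times[\ell]$. So the average over $f$ of $\min_{h\in\cH}\cR(h)$ is at most the risk of $\Gamma_\sigma$ under $\PP_\sigma$.

The $m$ features are distinct with probability at least $1-m^2/N$. After averaging over $f$, the law of the $m$ observations is therefore within $m^2/N$, in total variation, of that of $m$ draws from $\PP_\sigma$ with independent uniform locations attached. In the latter experiment the locations only provide randomization, and an $L$-list learner has size at most $(1+\eta)\ell$. By Lemma~\ref{lm:sharp}, its excess risk averaged over $\sigma$ and $f$ is at least
\[
(1-o(1))\frac{d\log(n/d)}{\lambda n}-\frac{m^2}N .
\]
Take $N=m^4$. \qed

\begin{thebibliography}{HMMS26}

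\bibitem[ACSZ23]{ACSZ23} I.~Aden-Ali, Y.~Cherapanamjeri, A.~Shetty and N.~Zhivotovskiy. Optimal PAC bounds without uniform convergence. In \emph{FOCS}, 2023.

\bibitem[Aud07]{Aud07} J.-Y.~Audibert. Progressive mixture rules are deviation suboptimal. In \emph{NIPS}, 2007.

\bibitem[BZ21]{BZ21} O.~Bousquet and N.~Zhivotovskiy. Fast classification rates without standard margin assumptions. \emph{Information and Inference}, 10, 2021.

\bibitem[Cat04]{Cat04} O.~Catoni. \emph{Statistical Learning Theory and Stochastic Optimization}. Springer, 2004.

\bibitem[CDH21]{CDH21} E.~Chzhen, C.~Denis and M.~Hebiri. Minimax semi-supervised set-valued approach to multi-class classification. \emph{Bernoulli}, 27, 2021. arXiv:1904.12527.

\bibitem[CEH+25]{CEH25} A.~Cohen, L.~Erez, S.~Hanneke, T.~Koren, Y.~Mansour, S.~Moran and Q.~Zhang. Sample complexity of agnostic multiclass classification: Natarajan dimension strikes back. Preprint, 2025.

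\bibitem[CP23]{CP23} M.~Charikar and C.~Pabbaraju. A characterization of list learnability. In \emph{STOC}, 2023.

\bibitem[DH17]{DH17} C.~Denis and M.~Hebiri. Confidence sets with expected sizes for multiclass classification. \emph{J. Mach. Learn. Res.}, 18, 2017. arXiv:1608.08783.

\bibitem[Hau95]{Hau95} D.~Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A}, 69, 1995.

\bibitem[HKLM22]{HKLM22} M.~Hopkins, D.~Kane, S.~Lovett and G.~Mahajan. Realizable learning is all you need. In \emph{COLT}, 2022.

\bibitem[HLW94]{HLW94} D.~Haussler, N.~Littlestone and M.~Warmuth. Predicting $\{0,1\}$-functions on randomly drawn points. \emph{Inform. and Comput.}, 115, 1994.

\bibitem[HMMS26]{HMMS26} S.~Hanneke, Q.~Meng, S.~Moran and A.~Shaeiri. An optimal Sauer lemma over $k$-ary alphabets. arXiv:2604.12952, 2026.

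\bibitem[HS26]{HS26} S.~Hanneke and A.~Shaeiri. Adversarially robust PAC learning with optimal VC rates. arXiv:2609.24260, 2026.

\bibitem[LHJG26]{LHJG26} X.~Li, A.~Han, J.~Jiang and J.~Gao. Optimistic rates for multiclass PAC learning. arXiv:2608.10869, 2026.

\bibitem[LRS15]{LRS15} T.~Liang, A.~Rakhlin and K.~Sridharan. Learning with square loss: localization through offset Rademacher complexity. In \emph{COLT}, 2015.

\bibitem[MQZ26]{MQZ26} M.~E.~Mathiasen, J.~Qian and N.~Zhivotovskiy. An optimal agnostic PAC algorithm. arXiv:2608.06363, 2026.

\bibitem[MSTY23]{MSTY23} S.~Moran, O.~Sharon, I.~Tsubari and S.~Yosebashvili. List online classification. In \emph{COLT}, 2023.

\bibitem[NZ20]{NZ20} G.~Neu and N.~Zhivotovskiy. Fast rates for online prediction with abstention. In \emph{COLT}, 2020.

\bibitem[Pab26]{Pab26} C.~Pabbaraju. The optimal sample complexity of multiclass and list learning. arXiv:2604.24749, 2026.

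\bibitem[VGS05]{VGS05} V.~Vovk, A.~Gammerman and G.~Shafer. \emph{Algorithmic Learning in a Random World}. Springer, 2005.

\bibitem[Vov90]{Vov90} V.~Vovk. Aggregating strategies. In \emph{COLT}, 1990.

\end{thebibliography}

\end{document}
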